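\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\deb}{\mathrm{de}}
\newcommand{\cre}{\mathrm{cr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\classNP}{\textsf{NP}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{\sffamily #1.}\;}
\allowdisplaybreaks

\title{Optimal and Stable Rescues in Financial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When default is costly, banks can gain by rescuing each other, but each prefers that the others pay. The algorithmic results on such rescues are largely negative. Choosing whom to support is \classNP-hard for a single bank and for a regulator, and games of debt forgiveness can lack equilibria. We show that these obstacles disappear when all banks may contribute and a contribution is refunded if its recipient fails. For Eisenberg--Noe networks with default costs and outside creditors, we compute in polynomial time a rescue that maximizes the total equity of the banks, harms no creditor, and is a \emph{strong equilibrium}: no coalition gains by withdrawing or redirecting its contributions. The rescue can be carried out by fractional claims trades alone. We also compute the exact public subsidy needed to save any given set of banks and, for proportional payments, the stable policy that best balances default costs against public money.

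Our main results hold whenever the recovery on each interbank claim is convex in the assets of its debtor. This covers the model of Rogers and Veraart, fixed default costs, and senior outside debt. The condition is sharp. As soon as any one non-convex payment rule is admitted, stable rescues can fail to exist and optimal rescues are \classNP-hard to find.
\end{abstract}

\section{Introduction}

In September 1998, fourteen institutions put up \$3.6 billion to keep Long-Term Capital Management from defaulting. In March 2023, eleven banks placed \$30 billion with First Republic Bank, which failed less than two months later. Both were attempts at a private rescue. A default destroys value, so the counterparties of a troubled institution can be better off covering its shortfall than suffering its failure. To act on this, they must quickly settle two questions: which banks shall be saved, and who pays? In a network both questions are combinatorial. Saving one bank changes the cost and the benefit of saving others, and every contributor would rather enjoy a rescue financed by the rest.

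Hoefer, Ventre and Wilhelmi~\cite{HVW} turned the search for a market-driven rescue into an algorithmic problem. They ask for \emph{claims trades} that make a given bank solvent at no loss to the buyer, and they study a single buyer in the model of Eisenberg and Noe~\cite{EN}. Default costs nothing in that model, and they prove that a seller and a buyer can never both gain. With default costs~\cite{RV} there is a real surplus to share. However, it is then \classNP-hard even for one bank to decide whom to support~\cite{EW,HHW}.

In this paper we solve the problem for the market as a whole, with default costs and any number of rescuers and distressed banks. Every bank may take part. Outside creditors, such as depositors and bondholders, do not: they contribute nothing, and a bank is saved only if they are paid in full. Some banks are therefore worth saving and others are not. We show that the best choice can be found efficiently, and that its cost can be divided so that no group of banks wants to deviate.

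\myparagraph{Related Work}
Claims trading was extended to fractional trades, donations and default costs in~\cite{HHW}, and to minimal clearing states in~\cite{BHH}. Both papers consider a single buyer. With default costs, supporting several banks at once is \classNP-hard~\cite{HHW}. Egressy and Wattenhofer~\cite{EW} prove \classNP-hardness for a bank that maximizes its own value, and for a central bank that weighs default losses against its own outlay. They also observe that total value is maximized by saving everybody when there are no outside creditors. In that special case our contribution is the stability of the rescue. Further hardness results for bailouts appear in~\cite{JP,KKZ}.

Rogers and Veraart~\cite{RV} introduced rescue consortia and gave conditions under which some group of banks is willing and able to absorb the failing ones. The incentives in private rescues and renegotiations are studied in~\cite{Leitner,DL,Kanik}. Bernard, Capponi and Stiglitz~\cite{BCS} analyze free-riding in bail-ins organized by a regulator. Games in which banks donate money or forgive debt are considered in~\cite{PW,KKZ,TKV}, and pure equilibria can be absent in such games. An optimal strong equilibrium is computed in~\cite{BHS} for a different game without default costs, in which debtors choose whom to pay. We know of no earlier result that guarantees an optimal and coalitionally stable rescue in general networks with default costs, with or without an efficient algorithm.

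Three classical ideas enter our work. Refundable contributions to a discrete public good were analyzed by Bagnoli and Lipman~\cite{BL}. Marginal vectors of supermodular functions are used as in Shapley's work on convex games~\cite{Shapley}. The multipliers in Lemma~\ref{lem:account} are a finite-difference version of Demange's threat index~\cite{Demange}.

\myparagraph{Contribution}
We call a network \emph{convex} if the recovery on every interbank claim is a convex function of the assets of its defaulting debtor. Proportional payments have this property under proportional or fixed default costs, whether outside debt is senior or of equal rank.

In Section~\ref{sec:opt} we compute a private rescue of maximal total equity in every convex network. The same algorithm decides whether a given bank, or a given set of banks, can be saved at no loss to anybody. This is the question of~\cite{HVW} for divisible claims and arbitrarily many buyers. Two rescues can be substitutes, since either one may keep a third bank solvent. Nevertheless, we find a supermodular function whose maximum is the optimal total equity. If defaulting banks pay nothing, the problem is the selection problem of Rhys~\cite{Rhys}. In general, every value of the function is defined by a fixed point.

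Our main result is Theorem~\ref{thm:main} in Section~\ref{sec:stable}. Let every bank pledge amounts to other banks, where a pledge is refunded if its recipient fails. We compute pledges that finance an optimal rescue and form a strong equilibrium, even against coalitions with side payments. No all-or-nothing agreement is needed. A deviating coalition may cancel any of its own pledges, keep the benefit of all others, and start new rescues. The proof first finds a set of \emph{sponsors} who keep all the equity. It then divides the cost among them by a linear program over the orders in which the rescued banks could fail.

In Section~\ref{sec:subsidy} we add a regulator. We compute the least subsidy for which a given set of banks is saved in a stable rescue. For proportional payments we also minimize default costs plus any non-negative multiple of the subsidy. An objective of this kind is \classNP-hard when the regulator pays alone~\cite{EW}. Finally, Section~\ref{sec:nonconvex} shows that convexity marks the exact boundary for existence and, unless $\textsf{P}=\classNP$, for efficient computation.

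Throughout, balance sheets are public and the regulator can commit to its policy. As in~\cite{HVW}, we assume that the network settles in its maximal clearing state. Two proofs are given in Appendix~\ref{app:proofs}.

\section{Model and Preliminaries}\label{sec:model}

We follow the notation of~\cite{HVW} and add outside creditors and default costs. A financial network $\calF$ has a set $V$ of $n$ banks and a set $E$ of claims. Claim $e$ obliges its debtor $\deb(e)$ to pay $\ell_e>0$ to its creditor $\cre(e)\ne\deb(e)$. The claims with debtor $v$ form the set $E^+(v)$, and those with creditor $v$ form $E^-(v)$. Bank $v$ has external assets $a^x_v\ge0$ and owes $b_v\ge0$ to outside creditors. Its total liabilities are $L_v=b_v+\sum_{e\in E^+(v)}\ell_e$. A payment vector $p\in\prod_e[0,\ell_e]$ gives it the assets
\[
a_v(p)=a^x_v+\sum_{e\in E^-(v)}p_e .
\]
We write $z^+=\max\{z,0\}$. For vectors and matrices, $t(A)=\sum_{v\in A}t_v$ and $y(A,B)=\sum_{k\in A,j\in B}y_{kj}$.

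\myparagraph{Payment Functions}
A bank $v$ with funds $z\ge L_v$ pays all its debt. With funds $z<L_v$ it is in default and pays $f_e(z)$ on each $e\in E^+(v)$. We require of the functions $f_e:[0,L_v]\to[0,\ell_e]$ that
\begin{enumerate}
\item[(1)] every $f_e$ is non-decreasing, and
\item[(2)] $\sum_{e\in E^+(v)}(f_e(z')-f_e(z))\le z'-z$ for all $z\le z'$.
\end{enumerate}
Default costs can make $f_e(L_v)$ smaller than $\ell_e$, so payments may jump when $v$ becomes solvent. All data are rational, and the $f_e$ are piecewise linear with explicitly listed breakpoints. The network is \emph{convex} if every $f_e$ is convex.

The main example is the \emph{proportional rule} of Rogers and Veraart~\cite{RV}. For parameters $\alpha_v,\beta_v\in[0,1]$ it sets
\[
f_e(z)=\frac{\ell_e}{L_v}\bigl(\alpha_va^x_v+\beta_v(z-a^x_v)\bigr)^+ ,
\]
and outside creditors are paid at the same rate. (A bank with $a^x_v\ge L_v$ will never be in default, and we set $f_e=0$ for it.) If outside debt is senior, as in~\cite{BCS}, and default also has a fixed cost $\varphi_v\ge0$, then $f_e(z)=\frac{\ell_e}{L_v-b_v}(\beta_vz-\varphi_v-b_v)^+$. Both rules are convex.

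\myparagraph{Rescues}
Claims trades and donations do not change what any bank owes. Their effect on a clearing state is to shift value between banks, so we describe them by net transfers.

\begin{definition}[Rescue]
A \emph{rescue} $(t,p)$ consists of transfers $t\in\R^V$ with $t(V)\ge0$ and a payment vector $p$, such that every bank $v$ is either
\begin{itemize}
\item \emph{solvent}: $a_v(p)+t_v\ge L_v$, and $p_e=\ell_e$ for all $e\in E^+(v)$, or
\item \emph{in default}: $a_v(p)+t_v<L_v$, $t_v\ge0$, and $p_e=f_e(a_v(p)+t_v)$ for all $e\in E^+(v)$.
\end{itemize}
The \emph{equity} of $v$ is $x_v=(a_v(p)+t_v-L_v)^+$. We call $t(V)$ the \emph{subsidy}. The rescue is \emph{private} if $t(V)=0$, and $\OPT$ is the largest total equity $x(V)$ of a private rescue.
\end{definition}

The condition $t_v\ge0$ forbids stripping a failing bank of value at the expense of its creditors. For $t=0$ we recover the usual clearing states. By Tarski's theorem there is a maximal one, $p^0$, which we call the \emph{status quo}. Its equities are $x^0$ and its set of defaulting banks is $D^0$. A rescue is \emph{harmless} if $x\ge x^0$, $p\ge p^0$, and only banks in $D^0$ are in default. Then every bank that still fails has at least its former funds, so outside creditors are not hurt either.

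\myparagraph{Pledges}
In the \emph{pledge game}, every bank $k$ chooses a pledge $y_{kj}\ge0$ to each other bank $j$. Pledges rank below all debt, and they are refunded if the recipient fails. Formally, consider payments $p$ and offers $0\le q\le y$, and let $r_v=a_v(p)+q(V,v)$.
\begin{itemize}
\item If $r_v\ge L_v$, then $v$ pays its debt and offers $q_{vj}=y_{vj}\min\{1,(r_v-L_v)/y(v,V)\}$, or nothing if $y(v,V)=0$.
\item If $r_v<L_v$, then $v$ pays $f_e(a_v(p))$ and offers nothing.
\end{itemize}
These conditions define a monotone map, and the outcome is its maximal fixed point. Offers to banks with $r_j\ge L_j$ are executed, and all other offers stay with their senders. The result is a private rescue, and the payoff of a bank is its equity. A profile is a \emph{strong equilibrium} if no coalition can raise the sum of its payoffs by changing its pledges.

\begin{example}
Bank $v$ has external assets $10$, owes $10$ to each of $w_1$ and $w_2$, and uses the proportional rule with $\alpha_v=\beta_v=0.9$. The two creditors have no debt. In the status quo each receives $4.5$. Saving $v$ costs $10$ and brings them $11$ more, so it is worthwhile.

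Unconditional donations cannot achieve this in equilibrium. They would have to sum to exactly $10$, so some creditor gives $d\ge5$ and nets $10-d$. By giving nothing, it receives $0.45(20-d)>10-d$. In contrast, two pledges of $5$ form a strong equilibrium. If one creditor lowers its pledge, both are refunded and receive $4.5$. \hfill$\blacksquare$
\end{example}

We prove a stronger form of stability that does not depend on the details of this game. For a matrix $q\ge0$, let $t^q_v=q(V,v)-q(v,V)$ be the net transfers it generates.

\begin{definition}[Stable Plan]
A \emph{plan} $(y,p)$ consists of pledges and payments such that $(t^y,p)$ is a rescue in which all positive pledges are between solvent banks. Let $x$ be its equities. A \emph{deviation} of a coalition $T\subseteq V$ is a rescue $(t^q,p')$ with $q\ge0$ such that, for all $k\notin T$ and $j\in V$,
\[
q_{kj}\le y_{kj}\ \text{ if $j$ is solvent in this rescue},\qquad q_{kj}=0\ \text{ otherwise}.
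\]
The plan is \emph{stable} if the equities $x'$ of every deviation of every coalition $T$ satisfy $x'(T)\le x(T)$.
\end{definition}

Thus a coalition may make arbitrary transfers, also to failing banks. It may even choose the clearing state and decide which of the valid pledges of the other banks are executed.

\myparagraph{Properties of Stable Plans}
In a \emph{fractional claims trade}~\cite{HHW}, a creditor hands over a fraction of a claim, and the new holder receives the same fraction of its payment.

\begin{proposition}\label{prop:stable}
Let $(y,p)$ be a stable plan with equities $x$.
\begin{enumerate}
\item[(a)] We have $x(V)=\OPT$ and $x\ge x^0$. No coalition $T$ obtains more than $x(T)$ by a rescue that it finances alone, i.e., $x$ lies in the core.
\item[(b)] The profile $y$ is a strong equilibrium of the pledge game, with payoffs $x$.
\item[(c)] There are fractional claims trades, using no external assets, after which the maximal clearing state has equities $x$.
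\end{enumerate}
\end{proposition}
\begin{proof}
Every private rescue is a deviation of $V$. Every rescue in which only members of $T$ make transfers, including the status quo, is a deviation of $T$. This gives (a).

For (b), the pair $(p,y)$ is a fixed point of the game under the profile $y$. The maximal fixed point has payments at least $p$ and also executes all pledges. Its equities are at least $x$, and hence equal $x$ by (a). If $T$ changes its pledges, the new outcome is a deviation of $T$.

For (c), let $t=t^y$. A bank with $t_v<0$ is solvent, and $x_v\ge x^0_v\ge a^x_v-L_v$ shows that $-t_v\le a_v(p)-a^x_v$. Let it hand over the fraction $-t_v/(a_v(p)-a^x_v)$ of each of its claims at return $0$. Divide every such piece among the banks with $t_j>0$ in proportion to $t_j$. A piece that reaches its own debtor is cancelled, which does not affect the equity of this solvent bank. Now $p$ induces a clearing state with equities $x$. In the maximal clearing state all equities are at least $x$ and all trading banks are solvent. This state is therefore a private rescue of $\calF$, and its equities equal $x$ by (a).
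\end{proof}

\myparagraph{Supermodular Functions}
A set function $\Gamma$ is supermodular if $\Gamma(A)+\Gamma(B)\le\Gamma(A\cup B)+\Gamma(A\cap B)$ for all $A,B$. Its maximizers are then closed under union and intersection. If its values are rational and computable in polynomial time, then so are its maximum and its inclusion-minimal maximizer~\cite{GLS}. Given an order $j_1,j_2,\dots$ of the ground set, the \emph{marginal vector} of $\Gamma$ has entries $m_{j_i}=\Gamma(\{j_1,\dots,j_i\})-\Gamma(\{j_1,\dots,j_{i-1}\})$. For supermodular $\Gamma$ it satisfies~\cite{Shapley}
\begin{equation}\label{eq:marginal}
\Gamma(W)-\Gamma(\emptyset)\le m(W)\qquad\text{for every set }W.
\end{equation}

\section{Optimal Rescues}\label{sec:opt}

In this section we decide which banks to save.

\begin{theorem}\label{thm:opt}
In every convex network, a harmless private rescue with total equity $\OPT$ can be computed in polynomial time. Moreover, for every $R\subseteq V$, we can compute in polynomial time a harmless rescue of minimal subsidy in which all banks of $R$ are solvent.
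\end{theorem}

The difficulty lies in the jump of the payments at $L_v$. We remove it by fixing in advance how each bank behaves.

\begin{definition}[Role]
A \emph{role} for bank $v$ consists of a function $u_v:[0,\infty)\to\R$ and non-decreasing functions $g_e:[0,\infty)\to[0,\ell_e]$ for $e\in E^+(v)$, all continuous and piecewise linear. For every $\theta\in[0,1]^V$, all slopes of
\[
h_v^\theta(z)=u_v(z)+\sum_{e\in E^+(v)}\theta_{\cre(e)}\,g_e(z)
\]
must lie in $[0,1]$. The role is \emph{convex} if all these functions $h_v^\theta$ are convex.
\end{definition}

An \emph{assignment} gives each bank a role. Its \emph{payments} are the maximal solution $p$ of the equations $p_e=g_e(a_{\deb(e)}(p))$, and its \emph{value} is $\sum_vu_v(a_v(p))$. By Tarski's theorem $p$ exists, and it does not decrease when the functions $g_e$ are raised pointwise. We use three basic roles:
\[
\begin{array}{l|c|c}
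 & u_v(z) & g_e(z)\\ \hline
\text{supported} & z-L_v & \ell_e\\
\text{abandoned} & (z-L_v)^+ & f_e(\min\{z,L_v\})\\
\text{free rider} & 0 & \ell_e
\end{array}
\]
A supported bank pays in full, and its surplus or shortfall is counted. An abandoned bank bears default costs even if it could pay its debt. A free rider pays in full and is not counted. By conditions (1) and (2), all three are roles. In a convex network they are convex: for an abandoned bank, $h_v^\theta$ is convex with slopes at most $1$ on $[0,L_v]$ and has slope $1$ afterwards. Convex combinations of convex roles are again convex roles.

Our basic tool is an accounting identity. The number $\theta_v$ below measures the value of an extra unit of money at $v$.

\begin{lemma}\label{lem:account}
Consider an assignment with payments $p$, and any payment vector $p'$. Write $a_v=a_v(p)$ and $a'_v=a_v(p')$. For $\theta\in[0,1]^V$, let $\Theta(\theta)_v$ be the slope of the secant of $h^\theta_v$ between $a'_v$ and $a_v$, or the right derivative if $a'_v=a_v$. Then $\Theta$ is a monotone map from $[0,1]^V$ to itself, and its maximal fixed point $\theta$ satisfies
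\[
\sum_{v\in V}\bigl(u_v(a_v)-u_v(a'_v)\bigr)=\sum_{e\in E}\theta_{\cre(e)}\bigl(g_e(a'_{\deb(e)})-p'_e\bigr).
\]
\end{lemma}
\begin{proof}
The slopes lie in $[0,1]$, and they are non-decreasing in $\theta$ because the $g_e$ are non-decreasing. At a fixed point we have, for every $v$,
\[
\theta_v(a_v-a'_v)=u_v(a_v)-u_v(a'_v)+\sum_{e\in E^+(v)}\theta_{\cre(e)}\bigl(p_e-g_e(a'_v)\bigr).
\]
Sum over $v$. The left-hand sides add up to $\sum_e\theta_{\cre(e)}(p_e-p'_e)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:super}
Fix a convex role for every bank. For $X\subseteq V$, let $\Psi(X)$ be the value when the banks in $X$ play these roles and all others are supported. Then $\Psi$ is supermodular.
\end{lemma}
\begin{proof}
Let $p^X$ and $a^X$ be the payments and assets for $X$. Both are non-increasing in $X$. For $k\notin X$, apply Lemma~\ref{lem:account} to the assignment for $X$ and to $p'=p^{X\cup\{k\}}$. Call the resulting map $\Theta^X$ and its maximal fixed point $\theta^X$. Only the edges in $E^+(k)$ contribute to the right-hand side of the identity. With $z=a_k^{X\cup\{k\}}$, and with $u_k,g_e$ denoting the fixed role of $k$, we obtain
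\begin{equation}\label{eq:drop}
\Psi(X)-\Psi(X\cup\{k\})=z-L_k-u_k(z)+\sum_{e\in E^+(k)}\theta^X_{\cre(e)}\bigl(\ell_e-g_e(z)\bigr).
\end{equation}
The right-hand side is non-decreasing in $\theta^X$, since $g_e\le\ell_e$. It is non-decreasing in $z$, since $h_k^\theta$ has slopes at most $1$.

Now let $A\subseteq B$ and $k\notin B$. We claim that $\Theta^A(\theta)\ge\Theta^B(\theta)$ for all $\theta$. A bank $v\notin A$ is supported in the assignment for $A$, so $\Theta^A(\theta)_v=1$. For $v\in A$, both numbers are slopes of the same convex function, over the intervals $[a_v^{A\cup\{k\}},a_v^A]$ and $[a_v^{B\cup\{k\}},a_v^B]$. Each endpoint of the first interval is at least the corresponding endpoint of the second, which proves the claim.

Hence $\theta^A\ge\theta^B$. Since also $a_k^{A\cup\{k\}}\ge a_k^{B\cup\{k\}}$, equation~\eqref{eq:drop} yields $\Psi(A)-\Psi(A\cup\{k\})\ge\Psi(B)-\Psi(B\cup\{k\})$. This is equivalent to supermodularity.
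\end{proof}

For disjoint sets $Q,D\subseteq V$, let $\Phi(Q,D)$ be the value when the banks in $Q$ are free riders, those in $D$ are abandoned, and the rest are supported. The payments and assets depend only on $D$, and we denote them by $p(D)$ and $a_v(D)$. Thus
\[
\Phi(Q,D)=\sum_{v\notin Q\cup D}(a_v(D)-L_v)+\sum_{v\in D}(a_v(D)-L_v)^+ .
\]
We abbreviate $\Phi(D)=\Phi(\emptyset,D)$. The next lemma follows from~\cite{BHH}, see Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:eval}
The payments $p(D)$, and hence $\Phi(Q,D)$, can be computed in polynomial time.
\end{lemma}

Call $D$ \emph{consistent} if $a_v(D)<L_v$ for all $v\in D$. If some $v\in D$ has $a_v(D)\ge L_v$, then removing $v$ from $D$ decreases no term of $\Phi(Q,D)$. By repeating this step we see that
\begin{equation}\label{eq:consistent}
\text{for all disjoint $Q,D$ there is a consistent $D'\subseteq D$ with $\Phi(Q,D')\ge\Phi(Q,D)$.}
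\end{equation}
We now relate $\Phi$ to actual rescues. The next two statements do not need convexity.

\begin{lemma}\label{lem:upper}
Let $(t,p')$ be a rescue with equities $x'$ and default set $D'$. For every $Q\subseteq V$,
\[
x'(V\setminus Q)\le\Phi(Q,D'\setminus Q)+t(V\setminus Q).
\]
\end{lemma}
\begin{proof}
Let $D=D'\setminus Q$, and apply Lemma~\ref{lem:account} to $p'$ and the assignment that defines $\Phi(Q,D)$. An edge with debtor outside $D$ has $g_e=\ell_e\ge p'_e$. The edges of a debtor $v\in D$ contribute
\[
\sum_{e\in E^+(v)}\theta_{\cre(e)}\bigl(f_e(a'_v)-f_e(a'_v+t_v)\bigr)\ge-t_v,
\]
by $t_v\ge0$ and conditions (1) and (2). Hence $\sum_vu_v(a'_v)\le\Phi(Q,D)+t(D)$. Finally, $u_v(a'_v)=0$ for $v\in Q$, $u_v(a'_v)=0=x'_v$ for $v\in D$, and $u_v(a'_v)=x'_v-t_v$ for all other banks.
\end{proof}

Conversely, let $D$ be consistent and choose any $x_v\ge0$ for $v\notin D$. Put $t_v=x_v-(a_v(D)-L_v)$ for these banks and $t_v=0$ on $D$. If $x(V\setminus D)\ge\Phi(D)$, then $(t,p(D))$ is a rescue with default set $D$, the chosen equities, and subsidy $x(V\setminus D)-\Phi(D)$. Since $\Phi(V)\ge0$, we can apply this with subsidy $0$ to a consistent maximizer of $\Phi$, which exists by~\eqref{eq:consistent}.

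\begin{corollary}\label{cor:opt}
In every network, $\OPT=\max_D\Phi(D)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Define
\[
\Phi_R=\max\{\Phi(D)\mid D\subseteq V\setminus R\},
\]
and let $D_R$ be the inclusion-minimal maximizer. By Lemmas~\ref{lem:super} and~\ref{lem:eval} it is unique and computable in polynomial time. By~\eqref{eq:consistent} it is consistent.

We show that $D_R\subseteq D^0$. The vector $p^0$ solves the equations that define $p(D^0)$, so $p(D^0)\ge p^0$. Hence $a_v(D^0)\ge L_v$ for $v\notin D^0$, and
\[
\Phi(D^0)=\sum_v(a_v(D^0)-L_v)^+\ge\Phi(D_R\cup D^0).
\]
Supermodularity gives $\Phi(D_R\cap D^0)\ge\Phi(D_R)$, and so $D_R\subseteq D^0$ by minimality. In particular $p(D_R)\ge p^0$.

By Lemma~\ref{lem:upper} with $Q=\emptyset$, a harmless rescue that saves $R$ needs a subsidy of at least $(x^0(V)-\Phi_R)^+$. We attain this bound with default set $D_R$, by choosing equities $x_v\ge x^0_v$ outside $D_R$ that sum to $\max\{\Phi_R,x^0(V)\}$. For $R=\emptyset$ this rescue is private and has total equity $\OPT$.
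\end{proof}

\section{Stable Rescues}\label{sec:stable}

We turn to the question of who pays.

\begin{theorem}\label{thm:main}
Every convex network has a harmless stable plan, and one can be computed in polynomial time. More generally, given any consistent maximizer $D^*$ of $\Phi$, we can compute in polynomial time a stable plan with default set $D^*$ and payments $p(D^*)$.
\end{theorem}

By Proposition~\ref{prop:stable}, the pledge game therefore always has a strong equilibrium with total equity $\OPT$. Throughout this section we fix $D^*$ and write
\[
S=V\setminus D^*,\qquad s_v=a_v(D^*)-L_v\quad\text{for }v\in S.
\]
Then $s(S)=\OPT$, and $\Phi(Q,D^*)=\OPT-s(Q)$ for all $Q\subseteq S$.

Supermodularity alone does not give stability. When a coalition deviates, some of the other banks stay solvent and keep paying. If such a bank has no equity in our plan, we can simply count it as a member of the coalition. If it does have equity, we must treat it as a free rider. The first step is thus to choose the banks that hold equity.

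\subsection{Choosing the Sponsors}

\begin{definition}[Safe Set]
A set $P\subseteq S$ is \emph{safe} if $\Phi(Q,D)\le\OPT$ for all $Q\subseteq P$ and $D\subseteq V\setminus P$.
\end{definition}

The empty set is safe. The function $X\mapsto\Phi(X\cap P,X\setminus P)$ is supermodular by Lemma~\ref{lem:super}, so safety can be tested in polynomial time. We start from $P=\emptyset$ and add banks of $S$ one at a time while the set stays safe, until no bank can be added. The banks in the final set $P$ are the \emph{sponsors}. The key fact is that the remaining banks cannot generate any surplus of their own, even when all sponsors pay their debts.

\begin{lemma}\label{lem:sponsors}
We have $\Phi(P,D)\le0$ for all $D\subseteq V\setminus P$, and $\Phi(P,V\setminus P)=0$.
\end{lemma}
\begin{proof}
The second claim follows from the first, since all terms of $\Phi(P,V\setminus P)$ are non-negative. For the first we may assume $P\ne V$.

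For $\lambda\in[0,1]^V$, give bank $v$ the role that mixes the free rider with weight $\lambda_v$ and the abandoned bank with weight $1-\lambda_v$. Let $\Psi_\lambda$ be the supermodular function of Lemma~\ref{lem:super} for these roles. We need two facts about it.

First, $\Psi_\lambda(X)$ is continuous in $\lambda$. Indeed, apply Lemma~\ref{lem:account} to the assignment for $(\lambda,X)$ and the payments $p'$ of $(\lambda',X)$. It expresses $\Psi_\lambda(X)-\Psi_{\lambda'}(X)$ as a sum of differences between the two versions of $u_v$ and of $g_e$, evaluated at $a'$ and weighted by numbers in $[0,1]$. Assets are bounded, so this sum is $O(\|\lambda-\lambda'\|_1)$.

Second, if $\lambda=1$ on $Q$ and $D\subseteq V\setminus Q$ is consistent, then
\begin{equation}\label{eq:compare}
\Phi(Q,D)\le\Psi_\lambda(Q\cup D).
\end{equation}
The assignment on the right has weakly larger payments, so every supported bank contributes at least as much. The banks in $Q\cup D$ contribute $0$ on the left and at least $0$ on the right.

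Let $K$ be the set of all $\lambda$ with $\lambda=1$ on $P$, $\lambda=0$ on $D^*$, and $\max_X\Psi_\lambda(X)\le\OPT$. It is compact, and it contains the indicator vector of $P$ because $P$ is safe. Fix $\lambda\in K$ with maximal sum of entries. Every $k\notin P$ has $\lambda_k<1$. Otherwise $k\in S$, and \eqref{eq:consistent} and~\eqref{eq:compare} would show that $P\cup\{k\}$ is safe.

\emph{Step 1: Some set $\hat X\supseteq V\setminus P$ has $\Psi_\lambda(\hat X)=\OPT$.}
We show that every $k\notin P$ lies in a set of value $\OPT$. For $k\in D^*$, take $D^*$ itself. For $k\in S\setminus P$, suppose that all sets containing $k$ have value below $\OPT$. The values of the other sets do not depend on $\lambda_k$. By continuity we could then raise $\lambda_k$ slightly and stay in $K$, a contradiction. The union $\hat X$ of all these maximizers is a maximizer.

\emph{Step 2: $\Psi_\lambda(V)=0$.}
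We have $\Psi_\lambda(V)=\sum_{k\notin P}(1-\lambda_k)(a_k-L_k)^+$, where $a$ denotes the assets for $(\lambda,V)$. Suppose that $a_k>L_k$ for some $k\notin P$. Assets are smallest for $X=V$, so the assets of $k$ exceed $L_k$ for every $(\lambda,X)$. Taking $X=D^*$ shows that $k\notin D^*$. Let $\lambda'$ arise from $\lambda$ by raising $\lambda_k$ to $1$. For $X\ni k$, the assignments for $(\lambda',X)$ and $(\lambda,X\setminus\{k\})$ have the same payments, and the value of the former lacks only the positive term of $k$. For $X\not\ni k$ nothing changes. Hence $\lambda'\in K$, a contradiction.

Finally, let $D\subseteq V\setminus P$. By~\eqref{eq:consistent} we may assume that $D$ is consistent. Since $P\cup\hat X=V$, inequality~\eqref{eq:compare} and supermodularity give
\[
\Phi(P,D)\le\Psi_\lambda(P\cup D)\le\Psi_\lambda(V)+\Psi_\lambda\bigl((P\cup D)\cap\hat X\bigr)-\Psi_\lambda(\hat X)\le0. \qedhere
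\]
\end{proof}

The vector $\lambda$ serves only the analysis and need not be computed.

\subsection{Choosing the Pledges}

Let $U=S\setminus P$. The sponsors must cover the joint shortfall $-s(U)$ of these banks. Condition (c) below says that whatever the banks outside $Q$ gain by letting a set $D$ fail, they lose at least as much in refunded pledges of $Q$.

\begin{lemma}\label{lem:pledges}
We can compute in polynomial time a matrix $y\in\R_{\ge0}^{P\times U}$ such that
\begin{enumerate}
\item[(a)] $y(k,U)\le s_k$ for all $k\in P$,
\item[(b)] $y(P,U)=-s(U)$, and
\item[(c)] $\Phi(Q,D)-\Phi(Q,D^*)\le y(Q,D\cap U)$ for all $Q\subseteq P$ and $D\subseteq V\setminus P$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an order $\sigma$ of $U$, let $\gamma^\sigma\in\R^U$ be the marginal vector of $W\mapsto\Phi(P,D^*\cup W)$. For $k\in P$, let $(\delta^\sigma_{kj})_{j\in U}$ be the marginal vector of $W\mapsto-a_k(D^*\cup W)$. Thus $\delta^\sigma_{kj}\ge0$ is the loss that the failure of $j$ causes to $k$ when the banks of $U$ fail in the order $\sigma$. Consider the following system in variables $y\ge0$ and $\mu\ge0$, with constraints for all $k\in P$ and $j\in U$:
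\begin{equation}\label{eq:lp}
\sum_\sigma\mu_\sigma=1,\qquad
y_{kj}\le\sum_\sigma\mu_\sigma\delta^\sigma_{kj},\qquad
y(P,j)=\sum_\sigma\mu_\sigma\gamma^\sigma_j,\qquad
y(k,U)\le s_k .
\end{equation}

\emph{Every solution satisfies (a)--(c).}
Condition (a) is a constraint. By Lemma~\ref{lem:sponsors}, every order has $\gamma^\sigma(U)=\Phi(P,V\setminus P)-\Phi(P,D^*)=-s(U)$, which gives (b). For (c), note that
\begin{equation}\label{eq:split}
\Phi(Q,D)=\Phi(P,D)+\sum_{k\in P\setminus Q}(a_k(D)-L_k).
\end{equation}
So the supermodular function $W\mapsto\Phi(Q,D^*\cup W)$ has the marginal vector with entries $\gamma^\sigma_j-\delta^\sigma(P\setminus Q,j)$. Averaging~\eqref{eq:marginal} with the weights $\mu_\sigma$ yields, for all $W\subseteq U$,
\begin{align*}
\Phi(Q,D^*\cup W)-\Phi(Q,D^*)&\le\sum_\sigma\mu_\sigma\bigl(\gamma^\sigma(W)-\delta^\sigma(P\setminus Q,W)\bigr)\\
&\le y(P,W)-y(P\setminus Q,W)=y(Q,W).
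\end{align*}
This is (c) for $D\supseteq D^*$. For arbitrary $D\subseteq V\setminus P$ we have
\[
\Phi(Q,D\cap D^*)=\Phi(D\cap D^*)-\sum_{k\in Q}\bigl(a_k(D\cap D^*)-L_k\bigr)\le\OPT-s(Q)=\Phi(Q,D^*).
\]
Supermodularity then gives $\Phi(Q,D)\le\Phi(Q,D\cup D^*)$, and (c) follows.

\emph{A solution exists.}
By Farkas' lemma, \eqref{eq:lp} is infeasible if and only if there are $\pi\in\R^U$, $\rho\in\R^P_{\ge0}$ and $m\in\R^{P\times U}_{\ge0}$ with
\begin{equation}\label{eq:dual}
m_{kj}\ge\pi_j-\rho_k\quad\text{for all }k,j,\qquad
\sum_j\pi_j\gamma^\sigma_j-\sum_{k,j}m_{kj}\delta^\sigma_{kj}-\sum_k\rho_ks_k\ge1\quad\text{for all }\sigma .
\end{equation}
Take any such vectors that satisfy the first group of constraints, and let $\sigma$ sort $U$ by non-increasing $\pi_j$. We show that the constraint of $\sigma$ is violated. For $\tau\in\R$ define
\[
W_\tau=\{j\in U\mid\pi_j>\tau\},\qquad Q_\tau=\{k\in P\mid\rho_k>\tau\}.
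\]
Each $W_\tau$ is a prefix of $\sigma$, so sums of marginals over $W_\tau$ telescope. By Lemma~\ref{lem:sponsors}, $\gamma^\sigma(U\setminus W_\tau)=-\Phi(P,D^*\cup W_\tau)\ge0$. Therefore
\[
\sum_j\pi_j\gamma^\sigma_j=\int_0^\infty\gamma^\sigma(W_\tau)\,d\tau-\int_{-\infty}^0\gamma^\sigma(U\setminus W_\tau)\,d\tau\le\int_0^\infty\gamma^\sigma(W_\tau)\,d\tau .
\]
Since $m_{kj}\ge(\pi_j-\rho_k)^+$, $\rho\ge0$ and $\delta^\sigma\ge0$, we also have
\[
\sum_{k,j}m_{kj}\delta^\sigma_{kj}\ge\int_0^\infty\delta^\sigma(P\setminus Q_\tau,W_\tau)\,d\tau,\qquad
\sum_k\rho_ks_k=\int_0^\infty s(Q_\tau)\,d\tau .
\]
So the left-hand side of the constraint of $\sigma$ is at most the integral over $\tau\ge0$ of
\begin{align*}
\gamma^\sigma(W_\tau)-\delta^\sigma(P\setminus Q_\tau,W_\tau)-s(Q_\tau)
&=\Phi(Q_\tau,D^*\cup W_\tau)-\Phi(Q_\tau,D^*)-s(Q_\tau)\\
&=\Phi(Q_\tau,D^*\cup W_\tau)-\OPT,
\end{align*}
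where we used~\eqref{eq:split}. This is at most $0$ because $P$ is safe. Hence \eqref{eq:dual} is infeasible and \eqref{eq:lp} is feasible.

\emph{A solution can be computed.}
The previous argument is a separation oracle for~\eqref{eq:dual}: check the sign constraints and the first group, and if they hold, sort $U$ by $\pi$. By Lemma~\ref{lem:eval}, all coefficients have polynomial encoding length and can be computed efficiently. The ellipsoid method~\cite{GLS} thus establishes infeasibility in polynomial time. The polynomially many orders returned in this run already make \eqref{eq:dual} infeasible. By Farkas' lemma, \eqref{eq:lp} has a solution that uses only these orders, and we find it by solving a linear program of polynomial size.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sponsors pledge the amounts of Lemma~\ref{lem:pledges}. By (b), the balances $s_j+y(P,j)$ of the banks $j\in U$ sum to zero. We add pledges within $U$, from positive to negative balances, that make each balance exactly zero. Together with $p(D^*)$, this is a plan with default set $D^*$. By (a), its equities are $x_k=s_k-y(k,U)\ge0$ for $k\in P$, and $x_v=0$ for all other banks. In particular $x(P)=\OPT$.

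Consider a deviation $(t,p')$ of a coalition $T$, with $t=t^q$, equities $x'$ and default set $D'$. Let
\[
Q=\{k\in P\mid k\notin T\text{ or }k\in D'\},\qquad D=D'\setminus Q=D'\setminus P .
\]
A member of $T$ that lies in $Q$ is in default, so $x'(T)\le x'(V\setminus Q)$. Next we bound the net transfers out of $Q$. A bank $k\in Q\cap D'$ has $t_k\ge0$. A bank $k\in Q\setminus D'$ does not belong to $T$, so it pays at most its pledges to solvent banks, and $-t_k\le y(k,U\setminus D)$. Hence
\[
t(V\setminus Q)=-t(Q)\le y(Q,U\setminus D).
\]
Lemma~\ref{lem:upper} and Lemma~\ref{lem:pledges}(c) now give
\[
x'(T)\le\Phi(Q,D)+y(Q,U\setminus D)\le\Phi(Q,D^*)+y(Q,U)=\OPT-x(Q)=x(P\setminus Q)\le x(T),
\]
where the last step uses $P\setminus Q\subseteq T$. So the plan is stable.

For $D^*=D_\emptyset$, the proof of Theorem~\ref{thm:opt} shows that $D^*\subseteq D^0$ and $p(D^*)\ge p^0$. Stability implies $x\ge x^0$, so this plan is harmless.
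\end{proof}

\section{Subsidized Rescues}\label{sec:subsidy}

Banks ignore the gains of outside creditors, so a regulator may want to save more banks than the market does. Let the regulator make refundable pledges $c\in\R^V_{\ge0}$. This yields the network $\calF^c$ with external assets $a^x_v+c_v$ and payment functions $z\mapsto f_e((z-c_v)^+)$ for $e\in E^+(v)$. It is convex whenever $\calF$ is. A \emph{stable policy} consists of a vector $c$ and a stable plan for $\calF^c$. Its \emph{cost} is the sum of $c_v$ over the solvent banks. In this section, $\Phi$, $\Phi_R$, $D_R$ and $\OPT$ refer to $\calF$.

Two observations are needed. First, a private rescue of $\calF^c$ with default set $D'$ becomes a rescue of $\calF$ when we add $c_v$ to the transfer of each solvent bank. By Lemma~\ref{lem:upper}, its equities satisfy
\begin{equation}\label{eq:sub}
x(V)\le\Phi(D')+c(V\setminus D').
\end{equation}
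Second, every stable policy has $x(V)\ge\OPT$. To see this, take the optimal rescue $(t,p)$ of Theorem~\ref{thm:opt} and use the same transfers in $\calF^c$. The clearing map sends the interval $[p,\ell]$ to itself, so it has a fixed point there. This is a private rescue of $\calF^c$ with total equity at least $\OPT$, and Proposition~\ref{prop:stable}(a) applies.

\begin{theorem}\label{thm:price}
Let $\calF$ be convex and $R\subseteq V$. The least cost of a stable policy in which all banks of $R$ are solvent equals $\OPT-\Phi_R$. A policy of this cost, with default set $D_R$, payments $p(D_R)$ and total equity $\OPT$, can be computed in polynomial time.
\end{theorem}
\begin{proof}
The lower bound follows from the two observations. For the upper bound, define
\[
M(W)=\max\{\Phi(D)\mid D\subseteq D_R\cup W\}\qquad\text{for }W\subseteq V\setminus D_R.
\]
This function is non-decreasing and efficiently computable, with $M(\emptyset)=\Phi_R$ and $M(V\setminus D_R)=\OPT$. It is supermodular: if $D_1$ and $D_2$ attain $M(W_1)$ and $M(W_2)$, then $D_1\cup D_2$ and $D_1\cap D_2$ are feasible for $W_1\cup W_2$ and $W_1\cap W_2$.

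Let $c$ be any marginal vector of $M$, extended by $0$ on $D_R$. Then $c\ge0$ and $c(V)=\OPT-\Phi_R$. By~\eqref{eq:marginal}, every $D$ satisfies $\Phi(D)\le M(D\setminus D_R)\le\Phi_R+c(D)$. With~\eqref{eq:sub}, no private rescue of $\calF^c$ has total equity above $\Phi_R+c(V)=\OPT$.

Since $c=0$ on $D_R$, abandoning $D_R$ in $\calF^c$ gives the payments $p(D_R)$ and the value $\Phi_R+c(V)$. By Corollary~\ref{cor:opt}, $D_R$ is therefore a consistent maximizer for $\calF^c$. Theorem~\ref{thm:main} provides the plan.
\end{proof}

The regulator can also choose the set $R$ optimally. The \emph{default costs} of a rescue are the funds of defaulting banks that reach no creditor, where refunded pledges do not count as funds.

\begin{theorem}\label{thm:welfare}
Suppose all banks use the proportional rule, and let $\kappa\ge0$ be rational. A stable policy that minimizes the default costs plus $\kappa$ times its cost can be computed in polynomial time.
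\end{theorem}
\begin{proof}
Let $\omega=1/(1+\kappa)$. Represent the outside creditors by one extra node $o$, and the outside debts by claims with creditor $o$. The extended network is convex. Give $o$ the convex role $u_o(z)=\omega z$, abandon $D\subseteq V$, and support all other banks. The value is
\[
\Phi^\omega(D)=\Phi(D)+\omega\,a_o(D),
\]
and it is supermodular in $D$ by Lemma~\ref{lem:super}.

Consider a stable policy with cost $C$, total equity $X$, default set $D'$, default costs $\Lambda$, and total payment $O$ to outside creditors. Conservation of money gives $\Lambda=a^x(V)+C-X-O$. The proof of Lemma~\ref{lem:upper}, with the additional term $u_o(O)=\omega O$, shows that $X+\omega O\le\Phi^\omega(D')+C$. Using $X\ge\OPT$, we obtain
\begin{align*}
\Lambda+\kappa C&=a^x(V)+\kappa X-(1+\kappa)(X-C+\omega O)\\
&\ge a^x(V)+\kappa\,\OPT-(1+\kappa)\max_D\Phi^\omega(D).
\end{align*}
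Now compute the inclusion-minimal maximizer $D$ of $\Phi^\omega$, and let $R=V\setminus D$. Every proper subset of $D$ has a smaller value of $\Phi^\omega$ and no smaller value of $a_o$, so it has a smaller value of $\Phi$. Thus $D_R=D$. The policy of Theorem~\ref{thm:price} has $X=\OPT$, $X-C=\Phi(D)$ and $O=a_o(D)$, and it meets the bound.
\end{proof}

\section{Non-Convex Payment Functions}\label{sec:nonconvex}

Convexity fails, for instance, under edge-ranking payments when a senior interbank claim becomes fully paid while its debtor is still in default. We show that every violation of convexity destroys both existence and tractability. A \emph{payment rule} specifies the liabilities $b_v$ and $\ell_e$ and the functions $f_e$ of one bank, but not its external assets or its creditors.

\begin{theorem}\label{thm:hard}
Fix any payment rule in which some $f_e$ is not convex. Consider the networks in which every bank uses either this rule or the proportional rule with $\alpha_v=\beta_v\in\{0,1\}$. In this class, computing $\OPT$ is \classNP-hard, and there is a network without a stable plan. In that network even the core is empty.
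\end{theorem}

\begin{corollary}
Let $\mathcal C$ be a class of payment rules that contains the proportional rules. All networks built from $\mathcal C$ have a stable plan if and only if all rules in $\mathcal C$ are convex. In that case a stable plan can be computed in polynomial time. Otherwise, computing $\OPT$ is \classNP-hard.
\end{corollary}

\appendix
\section{Missing Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:eval}]
Besting, Hoefer and Huth~\cite{BHH} compute the maximal clearing state in polynomial time when all payment functions are non-decreasing and piecewise linear with explicit breakpoints, and the payments of each bank $v$ with funds $z$ sum to $\min\{z,L_v\}$. We reduce to this case.

For $v\notin D$, delete all debt of $v$ and add $\ell_e$ to the external assets of $\cre(e)$ for each $e\in E^+(v)$. For $v\in D$ and $e\in E^+(v)$, add $f_e(0)$ to the external assets of $\cre(e)$, and give $e$ the payment function $\bar f_e=f_e-f_e(0)$. Replace the outside debt of $v$ by an edge to a new sink with payment function $z-\sum_{e\in E^+(v)}\bar f_e(z)$, which is non-decreasing by condition (2). Let the liability of each edge be its payment at $z=L_v$, keep all payments constant beyond $L_v$, and merge parallel edges. The clearing states of this network correspond, in an order-preserving way, to the solutions of the equations that define $p(D)$.
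\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $L$ be the total liabilities of the fixed rule, and let $f$ be a non-convex payment function of it, on a claim with liability $\ell$. The slope of $f$ drops at some breakpoint in $(0,L)$. Hence there are rationals $z\ge0$ and $\Delta>0$ with $z+2\Delta<L$ and
\[
B_1:=f(z+\Delta)-f(z)\;>\;B_2:=f(z+2\Delta)-f(z+\Delta)\;\ge\;0 .
\]
Choose a rational $\eta\in(0,1)$ with $\eta\ell<L-z-2\Delta$. Set $\xi=\eta(B_1+B_2)/2$ and $\varepsilon=\eta(B_1-B_2)/2$. Then $0<\xi<\Delta$ and $\varepsilon>0$.

We reduce from \textsc{Max Cut}. Let $H$ be a graph with $m$ edges and no isolated vertices, and let $N=mL+1$. For every edge $h$ of $H$ we create three banks without external assets:
\begin{itemize}
\item Bank $v_h$ uses the fixed rule. The claim with function $f$ has creditor $r_h$. Its other interbank claims go to a common bank $d$, which has no external assets and only an outside debt of $N$.
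\item Bank $r_h$ owes $\eta N$ to $w_h$ and $(1-\eta)N$ to outside creditors, with $\alpha=\beta=1$. In default it passes an $\eta$-fraction of its assets to $w_h$.
\item Bank $w_h$ has no debt.
\end{itemize}
We then give each $v_h$ external assets $z$. Every vertex $i$ of $H$ becomes a bank with $\alpha=\beta=0$. It owes $\Delta$ to $v_h$ for each incident edge $h$ and has external assets $\deg(i)(\Delta-\xi)$.

By Corollary~\ref{cor:opt}, $\OPT=\max_D\Phi(D)$. The assets of $d$ and of each $r_h$ are always below $N$. Abandoning $d$ thus increases $\Phi$. Abandoning $r_h$ when it has assets $a$ increases $\Phi$ by $(1-\eta)(N-a)$. Once these banks are abandoned, abandoning $v_h$ raises its own term by at least $L-z-2\Delta$ and lowers that of $w_h$ by at most $\eta\ell$. So every maximizer contains $d$ and all $r_h$ and $v_h$. It makes no difference whether $w_h$ is abandoned.

It remains to choose the supported vertices. If $n_h\in\{0,1,2\}$ endpoints of $h$ are supported, then
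\[
\Phi=\sum_h\bigl(\eta f(z+n_h\Delta)-n_h\xi\bigr)=m\eta f(z)+\varepsilon\cdot|\{h\mid n_h=1\}| .
\]
Hence $\OPT$ determines the size of a maximum cut of $H$, which proves \classNP-hardness.

Now let $H$ be a triangle, so that $\OPT=3\eta f(z)+2\varepsilon$. Any two edges $h,h'$ share a vertex $i$. The banks $w_h$ and $w_{h'}$ can save $i$ on their own by paying $\xi$ each. Each of them is then left with equity $\eta f(z+\Delta)-\xi=\eta f(z)+\varepsilon$. A vector $x$ in the core must therefore satisfy $x_{w_h}+x_{w_{h'}}\ge2\eta f(z)+2\varepsilon$ for all three pairs. Summing gives $x(V)\ge3\eta f(z)+3\varepsilon>\OPT$. So the core is empty, and by Proposition~\ref{prop:stable}(a) no plan is stable.
\end{proof}

\end{document}
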